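\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\def\al{\alpha}
\def\Om{\Omega}
\def\la{\lambda}
\def\R{\mathbb{R}}
\def\A{\mathcal{A}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[The 3D Navier-Stokes-Voight Attractor]
{An Elementary Approach to the Attractor and Determining Modes of the
3D Navier-Stokes-Voight Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the results of Kalantarov and Titi on the
global attractor of the three-dimensional Navier-Stokes-Voight
equations: its existence and regularity, the bound for the number of
determining modes, and the bound for its fractal dimension. The
dimension is estimated by differentiating one sum of Gaussians along
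finitely many trajectories. This replaces linearization, the volume
contraction theorem and the inequalities for orthonormal families used
in earlier proofs. The resulting bound has order $3/2$ in the force,
where the original one has order $4$.
\end{abstract}

\maketitle

\section{Introduction}

\noindent Let $\Om\subset\R^3$ be a smooth bounded domain. The
Navier-Stokes-Voight (NSV) problem for a velocity $v$ and a pressure
$p$ reads
\begin{gather}
v_t-\nu\Delta v-\al^2\Delta v_t+(v\cdot\nabla)v+\nabla p=f,
\qquad x\in\Om,\ t>0,\label{nsv}\\
\operatorname{div}v=0,\qquad v|_{\partial\Om}=0,\qquad v|_{t=0}=v_0.
\label{bc}
\end{gather}
Here $f$ is the force, $\nu>0$ the viscosity and $\al>0$ a length.

This model of a viscoelastic fluid goes back to Oskolkov \cite{Osk},
who proved its well-posedness. Its use as a regularization of the
Navier-Stokes equations was suggested in \cite{CLT}. A global attractor
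was constructed in \cite{Ka}. Kalantarov and Titi \cite{KT} obtained
the following quantitative description of the dynamics. In the notation
of Section 2, let $h=Pf\in H$ and
$$
d_1=\tfrac12\min\{\al^{-2},\la_1\},\qquad
M_1=\frac{2\|h\|_{-1}}{\nu\al\sqrt{d_1}}.
$$
Then there is a compact connected global attractor $\A_1\subset V$,
bounded in $V_2$. The first $m$ modes are determining, both
asymptotically and on $\A_1$, once $\la_{m+1}\ge C(M_1/\nu)^4$.
Finally, the Hausdorff and fractal dimensions satisfy
\begin{equation}\label{KT}
d_H(\A_1)\le d_f(\A_1)\le
C\,\frac{(\la_1^{-1}+\al^2)^2M_1^4}{\nu^4\al^2}+2.
\end{equation}
(The factor $\la_1^{-1}+\al^2$, which comes from the Poincar\'e
inequality, is printed as $\la_1+\al^2$ in the arXiv version of
\cite{KT}. On a given domain this affects only the constant.)

The dimension bound was later improved in \cite{CG}, \cite{IZ} and
\cite{IKZ}. All these estimates, like \eqref{KT}, come from the
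contraction of volumes by the linearized flow. The shortest proof we
know is that of Ilyin and Zelik \cite{IZ}. It relies on the
differentiability of the semigroup, on the trace formula for volumes,
on the theorem that volume contraction bounds the fractal dimension
\cite{CI}, \cite{Tem}, and on Lieb's inequality for orthonormal
families \cite{Lieb}. Squeezing arguments avoid these tools, but the
Fourier projection given by the determining modes has rank of order
$M_1^6$, which is too large for \eqref{KT}.

In this paper we prove all the statements above without any of these
tools. The main point is Section 5. For trajectories $v_1,\dots,v_N$ on
the attractor we consider
$$
F=\frac1{N^2}\sum_{i,j}\exp\big(-e^{\gamma t}|v_i(t)-v_j(t)|_\al^2\big),
$$
where $|\cdot|_\al$ is the energy norm and $\gamma$ the damping rate.
The energy identity for $v_i-v_j$ shows that $F$ cannot decay quickly.
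But $F$ is close to $1/N$ when the points are well separated, so $N$
cannot be large. This gives
\begin{equation}\label{main}
d_f(\A_1)\le 2\Big(1+\frac1{\al^2\la_1}\Big)|\Om|^{1/4}
\Big(\frac{M_1}{\nu}\Big)^{3/2},
\end{equation}
from which we deduce \eqref{KT}.

Several ingredients are borrowed. The function $F$ is a correlation sum
in the sense of Grassberger and Procaccia \cite{GP}, with a Gaussian
kernel as in \cite{Di}. Lemma \ref{gauss} expresses the classical
positive definiteness of that kernel \cite{Sch}. The frequency cut-off
depending on a level, used in Lemma \ref{split}, is Rumin's device
\cite{Ru}; see \cite{Fr} for its relation to the Cwikel-Lieb-Rozenblum
inequality, by which the exponent $3/2$ was obtained in \cite{IKZ}. Our
contribution is to combine these into a differential inequality for
$F$. Sections 3 and 4 are shortened forms of standard arguments.
Section 6, on the inviscid limit, is included only for completeness.

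\section{Preliminary}

\noindent Our notation is the usual one (see \cite{CF}, \cite{Tem}).

\begin{itemize}
\item $\|\cdot\|$ is the $L^2$ norm. $H$ is the $L^2$ closure of the
smooth, compactly supported, divergence free fields on $\Om$, and $P$
is the orthogonal projection onto $H$.

\item $A=-P\Delta$ is the Stokes operator, with eigenvalues
$0<\la_1\le\la_2\le\cdots$. $P_m$ is the projection onto its first $m$
eigenfunctions.

\item $V_s=D(A^{s/2})$ has the norm $\|v\|_s=\|A^{s/2}v\|$. We write
$V=V_1$, so that $\|v\|_1=\|\nabla v\|$.

\item $B(u,v)=P((u\cdot\nabla)v)$ and
$b(u,v,w)=\int_\Om(u\cdot\nabla)v\cdot w\,dx$. For $u,w\in V$ one has
$b(u,w,w)=0$.

\item $|v|_\al^2=\|v\|^2+\al^2\|v\|_1^2$ defines an equivalent Hilbert
norm on $V$.

\item For a compact $K\subset V$, let $n(r)$ be the largest number of
points of $K$ with mutual $|\cdot|_\al$-distances at least $r$. The
fractal dimension is $d_f(K)=\limsup_{r\to0}\log n(r)/\log(1/r)$. It
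dominates the Hausdorff dimension $d_H(K)$.

\item Constants $C$ depend at most on the shape of $\Om$.
\end{itemize}

\noindent{\it Poincar\'e inequality.} For $w\in V$,
\begin{equation}\label{poi}
\gamma|w|_\al^2\le\nu\|w\|_1^2,\qquad
\gamma:=\frac{\nu}{\la_1^{-1}+\al^2}\ge\nu d_1.
\end{equation}

\noindent{\it Ladyzhenskaya inequality.} For $w\in V$ and an absolute
constant $c_0$,
\begin{equation}\label{lad}
\|w\|_{L^4}^2\le c_0\|w\|^{1/2}\|w\|_1^{3/2}\le\beta\|w\|_1^2,
\qquad \beta:=c_0\la_1^{-1/4}.
\end{equation}
In particular, $|b(u,v,w)|\le\beta\|u\|_1\|v\|_1\|w\|_1$.

\medskip
\noindent{\it Sobolev inequalities.} H\"older's inequality and the
embeddings $V\subset L^6$, $V_{1/2}\subset L^3$,
$V_{3/2}\subset W^{1,3}$ give
\begin{equation}\label{sob}
\|B(v,v)\|_{-1/2}\le C\|v\|_1^2,\qquad
\|B(v,v)\|\le C\|v\|_1\|v\|_{3/2}.
\end{equation}

The next lemma takes the place of the volume contraction theorem.

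\begin{lemma}\label{gauss}
Let $y_1,\dots,y_N$ be points of a real Hilbert space, $\Lambda$ a
bounded linear functional, $a_1,\dots,a_N\in\R$ and $\rho>0$. Put
$k_{ij}=e^{-\rho|y_i-y_j|^2}$. Then
$$
\sum_{i,j}a_ia_jk_{ij}\,|\Lambda(y_i-y_j)|^2\le
\frac{\|\Lambda\|^2}{2\rho}\sum_{i,j}a_ia_jk_{ij}.
$$
\end{lemma}

\begin{proof}
Write $\Lambda=(\cdot,\zeta)$. On the Euclidean space spanned by
$\zeta$ and the $y_i$, let $\varphi(z)=\sum_ia_ie^{-2\rho|z-y_i|^2}$.
Completing the square gives, with some $c>0$,
$$
\int\varphi(z)\varphi(z+\tau\zeta)\,dz=
c\sum_{i,j}a_ia_je^{-\rho|y_i-y_j+\tau\zeta|^2}.
$$
By the Cauchy-Schwarz inequality this function of $\tau$ is largest at
$\tau=0$. Its second derivative there is therefore nonpositive, and it
equals
$c\sum a_ia_jk_{ij}\big(4\rho^2(y_i-y_j,\zeta)^2-2\rho|\zeta|^2\big)$.
\end{proof}

From the theory of dynamical systems we use only the basic existence
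criterion.

\begin{theorem}[see \cite{BV}, \cite{Ha}, \cite{Tem}]\label{crit}
Let $S(t)$ be a semigroup on a Banach space, with $S(t)v$ continuous in
$(t,v)$. Suppose that some compact set attracts all bounded sets. Then
there is a global attractor, that is, a compact set $\A$ which attracts
all bounded sets and satisfies $S(t)\A=\A$ for $t\ge0$. It is
connected, and each of its points lies on a trajectory $v:\R\to\A$.
\end{theorem}

\section{Existence of the Global Attractor}

\noindent With $h=Pf$, the problem \eqref{nsv}-\eqref{bc} becomes
\begin{equation}\label{eq}
(I+\al^2A)v_t+\nu Av+B(v,v)=h,\qquad v(0)=v_0\in V.
\end{equation}
Since
\begin{equation}\label{res}
\|(I+\al^2A)^{-1}g\|_{s+2}\le\al^{-2}\|g\|_s,
\end{equation}
this is an ordinary differential equation in $V$ with a locally
Lipschitz right-hand side. It has a unique local solution, depending
continuously on $v_0$, and the energy identities below hold without any
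approximation.

\medskip
\noindent{\bf Absorbing ball.} In this paragraph $h$ may depend on
time, with $\|h(t)\|_{-1}\le\mathbf h$ for some $\mathbf h>0$, and
$M_1=2\mathbf h/(\nu\al\sqrt{d_1})$. Testing \eqref{eq} with $v$ gives
\begin{equation}\label{en}
\frac d{dt}|v|_\al^2+\nu\|v\|_1^2\le\frac{\mathbf h^2}{\nu}.
\end{equation}
By \eqref{poi}, solutions are global and
$$
|v(t)|_\al^2\le e^{-\gamma t}|v_0|_\al^2+
\tfrac14(1-e^{-\gamma t})\al^2M_1^2.
$$
Thus the ball $\mathcal B_1=\{|v|_\al\le\al M_1\}$ is positively
invariant and absorbs bounded sets. On it $\|v\|_1\le M_1$.

\medskip
\noindent{\bf Compactness and regularity.} Let $h\in H$ be independent
of time, let $S(t)$ be the solution semigroup, and take
$\mathbf h=\|h\|_{-1}$. (If $h=0$, the attractor is $\{0\}$ and all
claims about it are trivial.) With $\mu=\nu/\al^2$, equation \eqref{eq}
can be written as
$$
v_t+\mu v=(I+\al^2A)^{-1}\Phi(v),\qquad \Phi(v):=h+\mu v-B(v,v).
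$$
A form of this identity appears in \cite[Section 5]{KT}. It yields
\begin{equation}\label{duh}
v(t)-e^{-\mu(t-t_0)}v(t_0)=
\int_{t_0}^te^{-\mu(t-\tau)}(I+\al^2A)^{-1}\Phi(v(\tau))\,d\tau,
\end{equation}
and hence, by \eqref{res},
\begin{equation}\label{gain}
\|v(t)-e^{-\mu(t-t_0)}v(t_0)\|_{s+2}\le
\frac1\nu\sup_{t_0\le\tau\le t}\|\Phi(v(\tau))\|_s.
\end{equation}

By \eqref{sob}, $\Phi(\mathcal B_1)$ is bounded in $V_{-1/2}$. So
\eqref{gain} with $s=-1/2$ shows that a closed ball of $V_{3/2}$
attracts $\mathcal B_1$, and therefore all bounded sets, in $V$. This
ball is compact in $V$, so Theorem \ref{crit} provides an attractor
$\A_1$. Being invariant, $\A_1$ lies in this ball and in
$\mathcal B_1$. Then $\Phi(\A_1)$ is bounded in $H$ by \eqref{sob}. We
apply \eqref{gain} with $s=0$ to a trajectory in $\A_1$ and let
$t_0\to-\infty$. Since closed balls of $V_2$ are closed in $V$, we have
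proved the following.

\begin{theorem}\label{exist}
For $h\in H$ the semigroup $S(t)$ has a compact, connected, invariant
global attractor $\A_1\subset\mathcal B_1$ in $V$. It is bounded in
$V_2$.
\end{theorem}

\begin{remark}
The same formulas handle the phase space $V_2$, where \eqref{eq} is
again an ordinary differential equation. Applying \eqref{gain} with
$s=-1/2$ and then $s=0$ gives an absorbing ball in $V_2$. On that ball
$\mu v-B(v,v)$ is bounded in $H^1(\Om)$, so $\Phi(v)$ stays in a
compact convex set $K\subset H$ containing $0$. By \eqref{duh}, the
compact set $\mu^{-1}(I+\al^2A)^{-1}K$ is attracting in $V_2$. The
resulting attractor equals $\A_1$, because both sets are invariant and
bounded in both spaces. If $h\in V$, then $K$ can be taken bounded in
$H^1(\Om)$, and Stokes regularity bounds $\A_1$ in $H^3(\Om)$. We read
the $V_3$ bound stated in \cite{KT} in this sense, and do not assert
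the additional boundary condition $Av|_{\partial\Om}=0$.
\end{remark}

\section{The Number of Determining Modes}

\noindent Determining modes were introduced for the 2D Navier-Stokes
equations, in the asymptotic sense by Foias and Prodi \cite{FP} and for
trajectories on the attractor by Ladyzhenskaya \cite{La}. We obtain
both versions from one inequality. We test with the whole difference of
two solutions, so the mixed terms between low and high modes estimated
in \cite{KT} do not arise.

Let $v$ and $u$ solve \eqref{eq} with forces
$h,g\in L^2_{loc}([0,\infty);V_{-1})$ and arbitrary initial data in
$V$. Put $w=v-u$ and $\theta=h-g$. Since
$B(v,v)-B(u,u)=B(w,v)+B(u,w)$, we have
\begin{equation}\label{diff}
\frac d{dt}|w|_\al^2+2\nu\|w\|_1^2=-2b(w,v,w)+2\langle\theta,w\rangle.
\end{equation}
Suppose that
\begin{equation}\label{modes}
\la_{m+1}\ge54\Big(\frac{c_0M_1}{\nu}\Big)^4
=864\,c_0^4\,\frac{\mathbf h^4}{\al^4\nu^8d_1^2}.
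\end{equation}
Whenever $\|v\|_1\le M_1$, \eqref{lad} and Young's inequality give
\begin{align*}
2|b(w,v,w)|&\le2c_0M_1\|w\|^{1/2}\|w\|_1^{3/2}
\le\frac\nu2\|w\|_1^2+\frac{\nu\la_{m+1}}4\|w\|^2\\
&\le\frac{3\nu}4\|w\|_1^2+\frac{\nu\la_{m+1}}4\|P_mw\|^2.
\end{align*}
Also $2|\langle\theta,w\rangle|\le\frac\nu4\|w\|_1^2+
\frac4\nu\|\theta\|_{-1}^2$. With \eqref{poi} we conclude that
\begin{equation}\label{det}
\frac d{dt}|w|_\al^2+\gamma|w|_\al^2\le
\frac{\nu\la_{m+1}}4\|P_mw\|^2+\frac4\nu\|\theta\|_{-1}^2.
\end{equation}

\medskip
\noindent{\bf Asymptotic determining modes.}

\begin{theorem}
Let $\|h(t)\|_{-1}\le\mathbf h$ for all $t$, and let \eqref{modes}
hold. If $\|h(t)-g(t)\|_{-1}\to0$ and $\|P_m(v(t)-u(t))\|\to0$ as
$t\to\infty$, then $\|v(t)-u(t)\|_1\to0$.
\end{theorem}

\begin{proof}
For large $t$ we have $v(t)\in\mathcal B_1$, so \eqref{det} holds. Its
right-hand side tends to zero, and by Gronwall's inequality so does
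$|w|_\al$.
\end{proof}

\noindent{\bf Determining modes on the attractor.}

\begin{theorem}
Let \eqref{modes} hold with $\mathbf h=\|h\|_{-1}$. If two trajectories
$v,u:\R\to\A_1$ satisfy $P_mv(t)=P_mu(t)$ for all $t\in\R$, then $v=u$.
\end{theorem}

\begin{proof}
Now the right-hand side of \eqref{det} vanishes. Thus
$|w(t)|_\al^2\le4\al^2M_1^2e^{-\gamma(t-t_0)}$ for every $t_0<t$, and
we let $t_0\to-\infty$.
\end{proof}

\section{The Dimension of the Global Attractor}

\noindent We first bound the trilinear term in \eqref{diff} by an
expression to which Lemma \ref{gauss} applies. Extend $w\in V$ by zero
to $\R^3$. For $\sigma>0$ let $w^\sigma$ be the real field whose
(unitary) Fourier transform is $\hat w$ restricted to the ball
$|\xi|^2\le8\sigma/\nu$. Plancherel's theorem and the Cauchy-Schwarz
inequality give
\begin{gather}
\int_0^\infty\|w-w^\sigma\|_{L^2(\R^3)}^2\,d\sigma
=\int_{\R^3}\frac{\nu|\xi|^2}8|\hat w|^2\,d\xi=\frac\nu8\|w\|_1^2,
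\label{high}\\
|w^\sigma(x)|^2\le\frac{\|w\|_1^2}{(2\pi)^3}
\int_{|\xi|^2\le8\sigma/\nu}\frac{d\xi}{|\xi|^2}
\le\frac1{4\al^2}\sqrt{\frac\sigma\nu}\;|w|_\al^2.\label{low}
\end{gather}
Let $\chi_v(x,\sigma)$ equal $1$ if $|\nabla v(x)|>\sigma$ and $0$
otherwise. Double integrals below are taken over
$(x,\sigma)\in\Om\times(0,\infty)$.

\begin{lemma}\label{split}
If $v,u\in V$ and $w=v-u$, then
$$
|b(w,v,w)|\le\beta\|w\|_1^3+\frac\nu4\|w\|_1^2
+2\iint\chi_v\chi_u|w^\sigma|^2.
$$
\end{lemma}

\begin{proof}
At almost every point,
$$
|\nabla v|\le|\nabla w|+\min\{|\nabla v|,|\nabla u|\}
=|\nabla w|+\int_0^\infty\chi_v\chi_u\,d\sigma.
$$
Multiply by $|w|^2$ and integrate over $\Om$. The first term is at most
$\beta\|w\|_1^3$ by \eqref{lad}. In the second, use
$|w|^2\le2|w-w^\sigma|^2+2|w^\sigma|^2$ and \eqref{high}.
\end{proof}

\begin{theorem}\label{dim}
The attractor $\A_1$ satisfies \eqref{main} and \eqref{KT}.
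\end{theorem}

\begin{proof}
Put $L=|\Om|^{1/4}\al^{-2}\nu^{-1/2}$ and $q=LM_1^{3/2}/\gamma$. Then
\eqref{main} reads $d_f(\A_1)\le2q$.

\medskip
\noindent{\bf The differential inequality.} Let
$v_1,\dots,v_N:\R\to\A_1$ be trajectories, $w_{ij}=v_i-v_j$ and
$\chi_i=\chi_{v_i}$. We use $\rho=e^{\gamma t}$ as the time variable
and set
$$
k_{ij}=\exp\big(-\rho|w_{ij}|_\al^2\big),\qquad
F(\rho)=\frac1{N^2}\sum_{i,j}k_{ij}.
$$
By \eqref{diff}, \eqref{poi} and Lemma \ref{split},
\begin{equation}\label{pair}
\begin{aligned}
-\gamma\frac{dk_{ij}}{d\rho}
&=k_{ij}\Big(\frac d{dt}|w_{ij}|_\al^2+\gamma|w_{ij}|_\al^2\Big)\\
&\le k_{ij}\Big(2\beta\|w_{ij}\|_1-\frac\nu2\Big)\|w_{ij}\|_1^2
+4k_{ij}\iint\chi_i\chi_j|w_{ij}^\sigma|^2.
\end{aligned}
\end{equation}
The first term on the right can be positive only if
$|w_{ij}|_\al^2>\delta:=(\al\nu/(4\beta))^2$. Since
$\|w_{ij}\|_1\le2M_1$, that term is at most
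$16\beta M_1^3e^{-\delta\rho}$.

For the second term, fix $(x,\sigma)$ and apply Lemma \ref{gauss} in
$(V,|\cdot|_\al)$. Take $y_i=v_i$ and $a_i=\chi_i(x,\sigma)$, and let
$\Lambda$ run through the three components of $w\mapsto w^\sigma(x)$.
By \eqref{low},
$$
4\sum_{i,j}k_{ij}\chi_i\chi_j|w_{ij}^\sigma(x)|^2\le
\frac3{2\rho\al^2}\sqrt{\frac\sigma\nu}\,\sum_{i,j}k_{ij}\chi_i\chi_j.
$$
We integrate this over $(x,\sigma)$. Since $\chi_i\chi_j$ is at most
each of its factors, and
$$
\iint\chi_i\sqrt\sigma=\frac23\int_\Om|\nabla v_i|^{3/2}dx
\le\frac23|\Om|^{1/4}\|v_i\|_1^{3/2},
$$
we obtain
\begin{equation}\label{sum}
4\sum_{i,j}k_{ij}\iint\chi_i\chi_j|w_{ij}^\sigma|^2\le
\frac L\rho\sum_{i,j}k_{ij}\min\{\|v_i\|_1,\|v_j\|_1\}^{3/2}.
\end{equation}
The minimum is at most $M_1$. Averaging \eqref{pair} over $i,j$
therefore gives $-F'\le qF/\rho+c_1e^{-\delta\rho}$ with
$c_1=16\beta M_1^3/\gamma$, that is,
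\begin{equation}\label{mono}
\frac d{d\rho}\big(\rho^qF\big)\ge-c_1\rho^qe^{-\delta\rho}.
\end{equation}
The constants here depend neither on $N$ nor on the trajectories.

\medskip
\noindent{\bf Counting separated points.} Fix $\rho_0\ge1$ such that
$c_1\int_{\rho_0}^\infty\rho^qe^{-\delta\rho}d\rho\le1/4$. Cover the
compact set $\A_1$ by finitely many, say $J$, sets so small that
$\exp(-\rho_0|v-u|_\al^2)\ge1/2$ for $v,u$ in the same set.

Let $\varepsilon>0$, and let $r$ be so small that
$\rho_1:=r^{-2-\varepsilon}\ge\rho_0$. Take $n(r)$ points of $\A_1$
with mutual distances at least $r$. By invariance, they are the
positions at $\rho=\rho_1$ of trajectories in $\A_1$. At $\rho=\rho_0$,
some $N\ge n(r)/J$ of these trajectories lie in one set of the cover.
For these $N$ trajectories $F(\rho_0)\ge1/2$, so \eqref{mono} gives
$\rho_1^qF(\rho_1)\ge1/4$. Separating the terms with $i=j$, we find
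$$
\frac14\,r^{(2+\varepsilon)q}\le F(\rho_1)\le
\frac1N+\exp(-r^{-\varepsilon}).
$$
The exponential decays faster than any power of $r$. Hence
$n(r)\le JN\le8Jr^{-(2+\varepsilon)q}$ for all small $r$. As
$\varepsilon$ is arbitrary, \eqref{main} follows.

\medskip
\noindent{\bf Deduction of \eqref{KT}.} Let $R=M_1/(\nu\la_1^{1/4})$,
so that $\beta M_1=c_0R\nu$. If $c_0R<1$, then \eqref{diff} gives
$\frac d{dt}|w|_\al^2\le-2(1-c_0R)\gamma|w|_\al^2$ on $\A_1$. The
invariant set $\A_1$ is then a single point. If $c_0R\ge1$, then
$R^{3/2}\le CR^4$. Since $|\Om|\la_1^{3/2}$ depends only on the shape
of $\Om$, \eqref{main} yields
$$
d_f(\A_1)\le C\,\frac{\la_1^{-1}+\al^2}{\al^2}\cdot
\frac{M_1^4}{\nu^4\la_1}
\le C\,\frac{(\la_1^{-1}+\al^2)^2M_1^4}{\nu^4\al^2}.
$$
In both cases \eqref{KT} holds.
\end{proof}

\begin{remark}
Although this is not needed for \eqref{KT}, $M_1$ can be replaced in
\eqref{main} by the smaller number $M_0=\|h\|_{-1}/\nu$. Following the
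use of Lyapunov functions in \cite{LB}, multiply $k_{ij}$ by
$e^{-\eta|v_i|_\al^2}e^{-\eta|v_j|_\al^2}$, where
$\eta=3L/(8\nu M_0^{1/2})$. The new factors can be put into the $a_i$,
so \eqref{sum} still holds. By \eqref{en}, the right-hand side of
\eqref{pair} acquires the term $-\eta\nu X_{ij}k_{ij}/\rho$, where
$X_{ij}=\|v_i\|_1^2+\|v_j\|_1^2-2M_0^2$. Concavity of
$y\mapsto y^{3/4}$ gives
$$
L\min\{\|v_i\|_1,\|v_j\|_1\}^{3/2}\le LM_0^{3/2}+\eta\nu X_{ij}.
$$
So \eqref{mono} holds with $q=LM_0^{3/2}/\gamma$. The product of the
new factors lies between $\omega=e^{-2\eta\al^2M_1^2}$ and $1$. The
counting goes through with $F(\rho_0)\ge\omega/2$ and with $\omega/4$
in place of $1/4$. Thus
$$
d_f(\A_1)\le2\kappa\,|\Om|^{1/4}\frac{\|h\|_{-1}^{3/2}}{\nu^3}
\le C\kappa G^{3/2},
$$
where $\kappa=1+(\al^2\la_1)^{-1}$ and $G=\|h\|/(\nu^2\la_1^{3/4})$.
This contains the bound $C(\kappa G)^{3/2}$ of \cite{IKZ} for the NSV
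equations. That paper has a further estimate for very small $\al$,
which we do not claim to recover.
\end{remark}

\section{The Inviscid Limit}

\noindent The remaining result of \cite{KT} concerns $\nu\to0$, and we
follow the argument given there. For every $\nu\ge0$, a solution of
\eqref{eq} satisfies
$\frac d{dt}|v|_\al^2\le2\al^{-1}\|h\|_{-1}|v|_\al$. It is therefore
global, and on $[0,T]$
$$
\|v(t)\|_1\le M_T:=\al^{-1}|v_0|_\al+\al^{-2}T\|h\|_{-1}.
$$
Let $u$ be the solution with $\nu=0$ and the same data, that is, the
solution of the inviscid simplified Bardina model. The viscous solution
$v$ solves the inviscid equation with force $h-\nu Av$. So \eqref{diff}
applies with zero viscosity and $\theta=-\nu Av$, and gives
\begin{align*}
\frac d{dt}|w|_\al^2&\le2\beta M_T\|w\|_1^2+2\nu M_T\|w\|_1\\
&\le\al^{-2}(2\beta M_T+1)|w|_\al^2+\nu^2M_T^2.
\end{align*}
Since $w(0)=0$, Gronwall's inequality shows that
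$\sup_{[0,T]}\|v-u\|_1=O(\nu)$ as $\nu\to0$.

\begin{thebibliography}{99}

\bibitem{BV} A.V. Babin and M.I. Vishik, {\it Attractors of Evolution
Equations}, North-Holland, 1992.

\bibitem{CLT} Y. Cao, E.M. Lunasin and E.S. Titi, {\it Global
well-posedness of the three-dimensional viscous and inviscid simplified
Bardina turbulence models}, Commun. Math. Sci. {\bf 4} (2006), 823--848.

\bibitem{CI} V.V. Chepyzhov and A.A. Ilyin, {\it On the fractal
dimension of invariant sets: applications to Navier-Stokes equations},
Discrete Contin. Dyn. Syst. {\bf 10} (2004), 117--135.

\bibitem{CF} P. Constantin and C. Foias, {\it Navier-Stokes Equations},
University of Chicago Press, 1988.

\bibitem{CG} M. Coti Zelati and C.G. Gal, {\it Singular limits of Voigt
models in fluid dynamics}, J. Math. Fluid Mech. {\bf 17} (2015),
233--259; arXiv:1408.3497.

\bibitem{Di} C. Diks, {\it Estimating invariants of noisy attractors},
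Phys. Rev. E {\bf 53} (1996), R4263--R4266.

\bibitem{FP} C. Foias and G. Prodi, {\it Sur le comportement global des
solutions non-stationnaires des \'equations de Navier-Stokes en
dimension 2}, Rend. Sem. Mat. Univ. Padova {\bf 39} (1967), 1--34.

\bibitem{Fr} R.L. Frank, {\it Cwikel's theorem and the CLR inequality},
J. Spectr. Theory {\bf 4} (2014), 1--21.

\bibitem{GP} P. Grassberger and I. Procaccia, {\it Measuring the
strangeness of strange attractors}, Physica D {\bf 9} (1983), 189--208.

\bibitem{Ha} J.K. Hale, {\it Asymptotic Behavior of Dissipative
Systems}, Amer. Math. Soc., 1988.

\bibitem{IKZ} A. Ilyin, V. Kalantarov and S. Zelik, {\it Attractors and
their dimensions for the 3D fractional Navier-Stokes-Voigt equations},
arXiv:2511.04783.

\bibitem{IZ} A. Ilyin and S. Zelik, {\it Attractors for the
Navier-Stokes-Voight equations and their dimension}, arXiv:2503.20760.

\bibitem{Ka} V.K. Kalantarov, {\it Attractors for some nonlinear
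problems of mathematical physics}, Zap. Nauchn. Sem. LOMI {\bf 152}
(1986), 50--54.

\bibitem{KT} V.K. Kalantarov and E.S. Titi, {\it Global attractors and
determining modes for the 3D Navier-Stokes-Voight equations}, Chin.
Ann. Math. Ser. B {\bf 30} (2009), 697--714; arXiv:0705.3972.

\bibitem{La} O.A. Ladyzhenskaya, {\it A dynamical system generated by
the Navier-Stokes equations}, Zap. Nauchn. Sem. LOMI {\bf 27} (1972),
91--115.

\bibitem{LB} G.A. Leonov and V.A. Boichenko, {\it Lyapunov's direct
method in the estimation of the Hausdorff dimension of attractors},
Acta Appl. Math. {\bf 26} (1992), 1--60.

\bibitem{Lieb} E.H. Lieb, {\it An $L^p$ bound for the Riesz and Bessel
potentials of orthonormal functions}, J. Funct. Anal. {\bf 51} (1983),
159--165.

\bibitem{Osk} A.P. Oskolkov, {\it The uniqueness and solvability in the
large of boundary value problems for the equations of motion of aqueous
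solutions of polymers}, Zap. Nauchn. Sem. LOMI {\bf 38} (1973), 98--136.

\bibitem{Ru} M. Rumin, {\it Spectral density and Sobolev inequalities
for pure and mixed states}, Geom. Funct. Anal. {\bf 20} (2010),
817--844.

\bibitem{Sch} I.J. Schoenberg, {\it Metric spaces and positive definite
functions}, Trans. Amer. Math. Soc. {\bf 44} (1938), 522--536.

\bibitem{Tem} R. Temam, {\it Infinite-Dimensional Dynamical Systems in
Mechanics and Physics}, 2nd ed., Springer, 1997.

\end{thebibliography}

\end{document}
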